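\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\DoFw}{\mathsf{DoF}_{\mathrm{fw}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Cache-Aided Interference Channels\\ with Small Coded Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maddah-Ali and Niesen studied the Gaussian interference channel in which every
transmitter caches a fraction $\mu$ of a content library. Their three-user
scheme meets the known cut-set bound at $\mu=1/3$ and for $\mu\ge 2/3$. In
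between it relies on memory sharing and leaves a gap.

We improve their bound on this entire interval by caching parity symbols. The
new scheme has corner points at $\mu=5/13$ and $\mu=1/2$, with $39/19$ and
$12/5$ degrees of freedom. It is optimal for $1/3\le\mu\le5/13$ and for
$1/2\le\mu\le1$. A converse stronger than the cut-set bound shows that it is
within a factor $43/42$ of optimal everywhere else. For any number $K\ge3$ of
users, we determine the degrees of freedom for $1/K\le\mu\le K/(K^2-1)$, and we
show that this first linear piece of the tradeoff ends no later than
$\mu=(K-1)/(K^2-K-1)$. The optimality statements hold among placements that
encode each file separately, and among all placements in the limit of a large
library.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the cache-aided interference channel of Maddah-Ali and Niesen~\cite{mn}, $K$
transmitters fill their caches before the demands and the channel gains are
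known, and later serve $K$ receivers. Each cache holds a fraction $\mu$ of the
library. For $K=3$ and almost all channel gains, the main theorem of~\cite{mn}
states that the sum degrees of freedom satisfy
\begin{equation}
\label{eq:mn}
1/\DoF(\mu)\le
\begin{cases}
13/18-\mu/2, & 1/3\le\mu\le2/3,\\
1/2-\mu/6, & 2/3\le\mu\le1.
\end{cases}
\end{equation}
The scheme behind~\eqref{eq:mn} creates cooperation by storing the same subfile
at several transmitters. When memory is scarce, replication is an expensive form
of redundancy. We show that a single parity check across the caches does better,
and that for small caches it is optimal. Our results rest on three ingredients.

\begin{itemize}
\item \emph{Cancellation by Parity:} The transmitters hold symbols that sum to
zero. At an unintended receiver, their beams agree modulo the space already
occupied by aligned interference. The symbols then cancel modulo that space and
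cost this receiver nothing.

\item \emph{Channel Gains as Operators:} A generic time-invariant scalar channel
can emulate a channel whose gains are commuting matrices. These matrices need
not be diagonalizable, and our schemes for small caches use their nilpotent
parts.

\item \emph{Copies of the Library:} We run one code on several dependent copies
of the library. This proves the cut-set inequality for a fractional number of
receivers, where it is strictly stronger.
\end{itemize}

\subsection{Related Work}

Sengupta, Tandon, and Simeone~\cite[Proposition~1]{sts} proved, for placements
that encode each file separately, the cut-set bound
\begin{equation}
\label{eq:beta}
1/\DoF(\mu)\ge\beta_\ell(\mu)\triangleq\frac{K-(K-\ell)^2\mu}{K\ell},
\qquad \ell=1,\dots,K.
\end{equation}
For $K=3$ it matches~\eqref{eq:mn} at $\mu=1/3$ and for $\mu\ge2/3$. Schemes for
larger networks use zero forcing~\cite{nma}, alignment~\cite{hnd}, or
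both~\cite{xtl,girgis1}, all with uncoded placement. None of them
improves~\eqref{eq:mn}, and the scheme of~\cite{xtl} reduces to it. Girgis et
al.~\cite{girgis1,girgis2} strengthened~\eqref{eq:beta} for uncoded placement.
They asked in~\cite{girgis1} whether the gap at small cache sizes is due to the
placement or to the bound. We find that both contribute.

Our proofs borrow several tools. Monomial precoding is due to Cadambe and
Jafar~\cite{cj08}, and its use on time-invariant channels to Motahari et
al.~\cite{motahari}. As in~\cite{ma10,mn}, complex gains are handled by a theorem
of Kleinbock~\cite{kleinbock}. Inverting a channel through integer combinations
of monomial streams goes back to Niesen and Whiting~\cite{nw}. Choosing
convenient matrices for the gains is akin to pairing channel states in ergodic
alignment~\cite{ergodic}. The converse uses the conditionally independent copies
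of Zhang and Yeung~\cite{zy} and Han's inequality~\cite{han}. It treats coding
across files by averaging over demands, as is done for the shared link
in~\cite{wbw}.

\subsection{Organization}

Section~\ref{sec:problem} fixes the model. Section~\ref{sec:main} states the
results and describes the corner points. Sections~\ref{sec:ach}
and~\ref{sec:conv} prove achievability and the converse.

\section{Problem Formulation}
\label{sec:problem}

We use the model of~\cite{mn} and write $[n]\triangleq\{1,\dots,n\}$. The library
consists of $N$ independent, uniformly distributed files $W_1,\dots,W_N$ of $F$
bits each. In the \emph{placement phase}, transmitter $k\in[K]$ stores a function
$V_k$ of the library, of at most $\mu NF$ bits. In the \emph{delivery phase},
receiver $j$ requests file $d_j$, and all nodes learn $d=(d_j)\in[N]^K$ and the
time-invariant matrix $\bH=(h_{jk})\in\C^{K\times K}$. Transmitter $k$ sends a
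function $X_k\in\C^T$ of $(V_k,d,\bH)$ with $\|X_k\|^2\le TP$. Receiver $j$
estimates $W_{d_j}$ from
\begin{equation*}
Y_j=S_j+Z_j,\qquad S_j\triangleq\sum_{k=1}^K h_{jk}X_k,
\end{equation*}
where $Z_j$ is standard complex Gaussian noise.

The sum rate is $KF/T$. The capacity $C(\mu,P)$ is the supremum of the rates at
which the error probability, maximized over demands and receivers, can be made to
vanish as $F\to\infty$. For $\mu\ge1/K$, set
\begin{equation*}
\DoF(\mu)\triangleq\liminf_{P\to\infty}\frac{C(\mu,P)}{\log P}.
\end{equation*}

\begin{remark}[\emph{File-Wise Placement}]
A placement is \emph{file-wise} if $V_k=(V_{k1},\dots,V_{kN})$, where $V_{kn}$ is
an arbitrary function of $W_n$ of at most $\mu F$ bits. This is the setting
of~\cite{sts}. We write $\DoFw(\mu)$ for the degrees of freedom under this
restriction, so that $\DoFw(\mu)\le\DoF(\mu)$. Delivery is never restricted.
\end{remark}

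\begin{remark}[\emph{Channel Knowledge}]
The placements we construct depend on neither $d$ nor $\bH$. The converse holds
even if the placement may depend on $\bH$.
\end{remark}

\begin{remark}[\emph{Memory Sharing}]
The proof of~\cite[Lemma~1]{mn} splits every file between two schemes. This keeps
a placement file-wise and independent of $\bH$, which gives the following.
\end{remark}

\begin{lemma}
\label{lem:convex}
Both $1/\DoF(\mu)$ and $1/\DoFw(\mu)$ are convex in $\mu$.
\end{lemma}

\section{Main Results}
\label{sec:main}

Our main result concerns three users. Define
\begin{align*}
\overline\tau(\mu)&\triangleq
\begin{cases}
1-4\mu/3, & 1/3\le\mu\le5/13,\\
13/18-11\mu/18, & 5/13\le\mu\le1/2,\\
1/2-\mu/6, & 1/2\le\mu\le1,
\end{cases}\\
\underline\tau(\mu)&\triangleq\max\{1-4\mu/3,\ 2/3-\mu/2,\ 1/2-\mu/6\}.
\end{align*}

\begin{theorem}
\label{thm:three}
Let $K=3$. For almost all $\bH$, every $N$, and $1/3\le\mu\le1$,
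\begin{equation*}
1/\DoF(\mu)\le1/\DoFw(\mu)\le\overline\tau(\mu).
\end{equation*}
If $N\ge3$, then also
\begin{equation*}
1/\DoFw(\mu)\ge\underline\tau(\mu)
\qquad\text{and}\qquad
1/\DoF(\mu)\ge\underline\tau(\mu)-\frac{4}{3N}.
\end{equation*}
We have $\overline\tau=\underline\tau$ on $[1/3,5/13]\cup[1/2,1]$, and
$\overline\tau\le\frac{43}{42}\,\underline\tau$ on $[5/13,1/2]$.
\end{theorem}

The bound $\overline\tau$ is strictly smaller than~\eqref{eq:mn} for all
$1/3<\mu<2/3$. Table~\ref{tab} gives some values.

\begin{table}[htbp]
\centering
\caption{Sum degrees of freedom for three users and file-wise placement}
\label{tab}
\begin{tabular}{l|ccccc}
$\mu$ & $1/3$ & $3/8$ & $5/13$ & $2/5$ & $1/2$\\ \hline
Achieved in~\cite{mn} & 1.800 & 1.870 & 1.887 & 1.915 & 2.118\\
Upper bound for uncoded placement (Remark~\ref{rem:uncoded})
 & 1.800 & 1.895 & 1.918 & 1.957 & 2.250\\
Achieved here, $1/\overline\tau$ & 1.800 & 2.000 & 2.053 & 2.093 & 2.400\\
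Upper bound, $1/\underline\tau$ & 1.800 & 2.000 & 2.053 & 2.143 & 2.400
\end{tabular}
\end{table}

The first linear piece of the tradeoff has a counterpart for every $K$.

\begin{theorem}
\label{thm:K}
Let $N\ge K\ge3$. For almost all $\bH$,
\begin{equation*}
1/\DoFw(\mu)=1-\frac{(K-1)^2}{K}\,\mu
\qquad\text{for }\ \frac1K\le\mu\le\frac{K}{K^2-1}.
\end{equation*}
On this interval $1/\DoF(\mu)$ tends to the same value as $N\to\infty$. For
$\mu>(K-1)/(K^2-K-1)$, the function $1/\DoFw(\mu)$ lies strictly above this line.
\end{theorem}

In particular, enlarging the smallest feasible cache by the factor $K^2/(K^2-1)$
raises the degrees of freedom from $K^2/(2K-1)$ to $(K+1)/2$. Both theorems use
the following converse.

\begin{theorem}
\label{thm:conv}
Let $N\ge K\ge3$. Suppose that all minors of $\bH$ are nonzero and that
$\bU\triangleq(1/h_{jk})$ is invertible, which holds for almost all $\bH$. Then,
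for $\ell\in[K-1]$ and for $\ell=K/(K-1)$,
\begin{equation*}
1/\DoFw(\mu)\ge\beta_\ell(\mu)
\qquad\text{and}\qquad
1/\DoF(\mu)\ge\beta_\ell(\mu)-\frac{(K-1)^2}{KN}.
\end{equation*}
\end{theorem}

For integer $\ell$, the file-wise bound is that of~\cite{sts}. For $K=3$, the new
value $\ell=3/2$ gives the line $2/3-\mu/2$, which exceeds all the integer bounds
when $2/5<\mu<1/2$.

We now describe the corner points and deduce Theorems~\ref{thm:three}
and~\ref{thm:K}.

\subsection{Corner Points at $\mu=1/K$ and $\mu=1$}

These two points are known~\cite{mn}. At $\mu=1/K$, splitting each file among the
transmitters yields an X-channel with $K^2/(2K-1)$ degrees of
freedom~\cite{cj09,motahari,ma10}. At $\mu=1$, zero forcing yields $K$.

\subsection{Corner Point at $\mu=K/(K^2-1)$}

The first $K-1$ receivers obtain one symbol from each transmitter, as in an
X-channel. The last receiver obtains $K-1$ symbols, stored as a codeword
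$(z_1,\dots,z_K)$ with $\sum_kz_k=0$. Transmitter $k$ knows only $z_k$. The
codeword cancels at the other receivers modulo their existing interference. In
total, $K^2-1$ symbols are delivered, each transmitter stores $K$, and each
receiver uses $2K-2$ dimensions. This gives $(K+1)/2$ degrees of freedom.

\subsection{Corner Point at $\mu=5/13$}

For $K=3$, two codewords can share the same aligned interference. Every receiver
obtains three X-channel symbols, and receivers two and three each obtain two coded
symbols as well. Thus $13$ symbols are delivered, and each transmitter stores $5$.
The interference occupies two dimensions per receiver, just as it would without
the coded symbols. The receivers use $5+7+7=19$ dimensions. Rotating their roles
balances the load and gives $39/19$ degrees of freedom.

\subsection{Corner Point at $\mu=1/2$}

Again let $K=3$. Receivers two and three each obtain two symbols, of which every
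transmitter stores one linear combination. They see no interference, while
receiver one sees it in a single dimension. Rotating the roles gives $12/5$
degrees of freedom.

\begin{IEEEproof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:K}]
Section~\ref{sec:ach} establishes the last three corner points. The graph of
$\overline\tau$ joins $(1/3,5/9)$, $(5/13,19/39)$, $(1/2,5/12)$, and $(1,1/3)$, so
it is achievable by Lemma~\ref{lem:convex}. The lower bounds are
Theorem~\ref{thm:conv} with $\ell=1,3/2,2$. The corners of $\underline\tau$ are at
$\mu=2/5$ and $\mu=1/2$. Hence $\overline\tau/\underline\tau$ equals one outside
$(5/13,1/2)$ and is largest at $\mu=2/5$, where it is $(43/90)/(7/15)=43/42$.

For general $K$, the corner points at $1/K$ and $K/(K^2-1)$ both lie on
$\beta_1(\mu)=1-(K-1)^2\mu/K$. Moreover, $\beta_{K/(K-1)}(\mu)>\beta_1(\mu)$
exactly when $\mu>(K-1)/(K^2-K-1)$. Lemma~\ref{lem:convex} and
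Theorem~\ref{thm:conv} now give Theorem~\ref{thm:K}.
\end{IEEEproof}

\section{Proof of Achievability}
\label{sec:ach}

\subsection{Preliminaries}

Regard the $h_{jk}$ as indeterminates, and let $\FF$ be the field of rational
functions in them over $\Q$. Let $\Omega=\Q(\alpha)$ be a field of rational
functions in finitely many indeterminates $\alpha$. Data symbols will be elements
of $\Omega$.

\begin{definition}
A \emph{design} consists of
\begin{itemize}
\item an $\Omega$-vector space $\mc V$ that is also an $\FF$-vector space, the two
scalar multiplications commuting;
\item for all $k,n\in[K]$, a placement matrix
$C_{kn}\in\Z[\alpha]^{c_n\times m_n}$ and an $\Omega$-linear precoder
$B_{kn}\colon\Omega^{c_n}\to\mc V$.
\end{itemize}
For messages $w_n\in\Omega^{m_n}$, put
\begin{equation*}
x_k\triangleq\sum_{n=1}^K B_{kn}C_{kn}w_n,\qquad
y_j\triangleq\sum_{k=1}^K h_{jk}x_k .
\end{equation*}
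We require that $y_j$ determine $w_j$. If the $\Omega$-linear map
$(w_1,\dots,w_K)\mapsto y_j$ has rank at most $t_j$ for each $j$, the design has
\emph{parameters} $(m,c,t)\triangleq(\sum_n m_n,\sum_n c_n,\sum_j t_j)$.
\end{definition}

The next lemma, proved in Appendix~\ref{app:design}, turns a design into codes
for the Gaussian channel.

\begin{lemma}
\label{lem:design}
If there is a design with parameters $(m,c,t)$ and $c/m>1/K$, then
$\DoFw(c/m)\ge Km/t$ for every $N$ and almost all $\bH$.
\end{lemma}

Two observations help to construct designs. First, suppose that modulo an
$\Omega$-subspace $\mc I_j\subset\mc V$, the signal $y_j$ is an injective function
of $w_j$ alone. Then $y_j$ determines $w_j$, and we may take
$t_j=m_j+\dim_\Omega\mc I_j$.

Second, let $\alpha=(\alpha_{jk})$ consist of $K^2$ indeterminates, and let
$\nu_{jk}$ be commuting nilpotent operators on an $\Omega$-vector space $\mc V$.
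Let $u_{jk}\triangleq1/h_{jk}$ act on $\mc V$ as $\alpha_{jk}+\nu_{jk}$. A nonzero
polynomial $f(u)$ with rational coefficients then acts as the nonzero scalar
$f(\alpha)$ plus a nilpotent operator, and is therefore invertible. Since the
$u_{jk}$ are algebraically independent and generate $\FF$, this makes $\mc V$ an
$\FF$-vector space. The gain $h_{jk}$ acts as the finite sum
\begin{equation}
\label{eq:series}
h_{jk}=\frac{1}{\alpha_{jk}}-\frac{\nu_{jk}}{\alpha_{jk}^2}
+\frac{\nu_{jk}^2}{\alpha_{jk}^3}-\cdots .
\end{equation}

\subsection{Achievable Scheme for $\mu=K/(K^2-1)$}

Let $\mc V$ have the $\Omega$-basis $p_1,\dots,p_{K-1},q_1,\dots,q_K$. For $j<K$,
let $\nu_{jk}$ map $p_j$ to $q_k$ and all other basis vectors to zero. Let
$\nu_{Kk}=0$. Any product of two of these operators vanishes, so they commute and
are nilpotent.

Message $n<K$ is $(a_{1n},\dots,a_{Kn})$. Message $K$ is $(z_1,\dots,z_{K-1})$,
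and $z_K\triangleq-\sum_{k<K}z_k$. Transmitter $k$ stores
$a_{k1},\dots,a_{k,K-1}$ and $z_k$, and sends
\begin{equation*}
x_k=\sum_{n<K}a_{kn}p_n+z_kv_k,\qquad
v_k\triangleq q_k+\sum_{i<K}\alpha_{ik}p_i .
\end{equation*}
Let $\mc I_j$ be the $\Omega$-span of the $p_i$ with $i\ne j$. On $\mc I_j$, the
gain $h_{jk}$ acts as the scalar $1/\alpha_{jk}$.

For $j<K$ we have $v_k-u_{jk}p_j\in\mc I_j$, so $h_{jk}v_k\equiv p_j$ modulo
$\mc I_j$ for every $k$. Since $\sum_kz_k=0$, the coded symbols cancel, leaving
\begin{equation*}
y_j\equiv\sum_k a_{kj}\Bigl(\frac{p_j}{\alpha_{jk}}-\frac{q_k}{\alpha_{jk}^2}\Bigr)
\pmod{\mc I_j}.
\end{equation*}
The coefficient of $q_k$ reveals $a_{kj}$, and we may take $t_j=K+(K-2)$. The last
receiver has $y_K\equiv\sum_kz_kq_k/\alpha_{Kk}$ modulo $\mc I_K$. This reveals
all $z_k$, and we may take $t_K=(K-1)+(K-1)$.

The parameters are $(K^2-1,\,K,\,2K(K-1))$. By Lemma~\ref{lem:design},
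$\DoFw\bigl(K/(K^2-1)\bigr)\ge(K+1)/2$.

\subsection{Achievable Scheme for $\mu=5/13$}

Let $K=3$, and let $\mc V$ have the $\Omega$-basis
\begin{equation*}
p_1,\ p_2,\ p_3,\ q_1,\ q_2,\ q_3,\ r_2,\ r_3,\ s_2,\ s_3 .
\end{equation*}
For $k\in[3]$ and $n\in\{2,3\}$, define
\begin{equation*}
\nu_{1k}p_1=q_k,\qquad
\nu_{nk}p_n=q_k+\alpha_{1k}r_n,\qquad
\nu_{nk}r_n=\alpha_{1k}s_n,
\end{equation*}
and let each operator vanish on the remaining basis vectors. The only nonzero
products of two operators are $\nu_{nk}\nu_{nk'}$ with $n\in\{2,3\}$. Such a
product maps $p_n$ to $\alpha_{1k}\alpha_{1k'}s_n$ and all other basis vectors to
zero, which is symmetric in $k$ and $k'$. Products of three operators vanish.
Hence the operators commute and are nilpotent.

Every message $j\in[3]$ contains the symbols $a_{1j},a_{2j},a_{3j}$. Message
$n\in\{2,3\}$ also contains $z_{1n},z_{2n}$, and we put
$z_{3n}\triangleq-z_{1n}-z_{2n}$. Transmitter $k$ stores the five symbols
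$a_{k1},a_{k2},a_{k3},z_{k2},z_{k3}$. Writing $\{n,\bar n\}=\{2,3\}$, it sends
\begin{equation*}
x_k=\sum_{j=1}^3a_{kj}p_j+z_{k2}v_{k2}+z_{k3}v_{k3},\qquad
v_{kn}\triangleq q_k+\alpha_{1k}(p_1+r_{\bar n})+\alpha_{\bar nk}p_{\bar n}.
\end{equation*}
As before, let $\mc I_j$ be spanned by the two vectors $p_i$ with $i\ne j$. The
gain $h_{jk}$ acts on $\mc I_j$ as a scalar, so the unwanted symbols $a_{ki}$
reach receiver $j$ inside $\mc I_j$.

The key point is that $v_{kn}$ can be written in two ways:
\begin{equation*}
v_{kn}=u_{1k}(p_1+r_{\bar n})+\alpha_{\bar nk}p_{\bar n}
      =u_{\bar nk}p_{\bar n}+\alpha_{1k}p_1 .
\end{equation*}
It follows that
\begin{equation*}
h_{1k}v_{kn}\equiv p_1+r_{\bar n}\pmod{\mc I_1},\qquad
h_{\bar nk}v_{kn}\equiv p_{\bar n}\pmod{\mc I_{\bar n}} .
\end{equation*}
Neither right-hand side depends on $k$. Since $\sum_kz_{kn}=0$, the coded part of
message $n$ cancels at both unintended receivers.

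Receiver one is left with
\begin{equation*}
y_1\equiv\sum_k a_{k1}\Bigl(\frac{p_1}{\alpha_{1k}}-\frac{q_k}{\alpha_{1k}^2}\Bigr)
\pmod{\mc I_1},
\end{equation*}
and reads $a_{k1}$ from the coefficient of $q_k$.

For receiver $n\in\{2,3\}$, put $\sigma_k\triangleq\alpha_{1k}/\alpha_{nk}$.
From~\eqref{eq:series} and $\nu_{nk}v_{kn}=0$, we obtain, modulo $\mc I_n$,
\begin{equation*}
y_n\equiv\sum_k\frac{a_{kn}}{\alpha_{nk}}
\Bigl(p_n-\sigma_kr_n+\sigma_k^2s_n-\frac{q_k}{\alpha_{nk}}\Bigr)
+\sum_k\frac{z_{kn}}{\alpha_{nk}}\bigl(q_k+\alpha_{1k}r_{\bar n}\bigr).
\end{equation*}
The coefficients of $p_n,r_n,s_n$ form a Vandermonde system with the distinct
nodes $-\sigma_1,-\sigma_2,-\sigma_3$. They therefore determine
$a_{1n},a_{2n},a_{3n}$. Once these are removed, the coefficient of $q_k$
determines $z_{kn}$.

Thus $(m_1,m_2,m_3)=(3,5,5)$, $(c_1,c_2,c_3)=(1,2,2)$, and
$(t_1,t_2,t_3)=(5,7,7)$. The parameters are $(13,5,19)$, and
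Lemma~\ref{lem:design} gives $\DoFw(5/13)\ge39/19$.

\subsection{Achievable Scheme for $\mu=1/2$}

Let $K=3$ and $\mc V=\FF$. The entries $g_{kj}$ of $\bH^{-1}$ are algebraically
independent over $\Q$. Hence so are the six ratios
$\rho_{kn}\triangleq g_{k1}/g_{kn}$ with $k\in[3]$ and $n\in\{2,3\}$. In this
subsection, put $\alpha_{kn}\triangleq\rho_{kn}-\rho_{3n}$, and let
$\Omega\subset\FF$ be generated by the four elements $\alpha_{kn}$ with $k\le2$.
These are algebraically independent, and $\rho_{32},\rho_{33}\notin\Omega$.

Message one is empty, and message $n\in\{2,3\}$ is $(a_n,b_n)\in\Omega^2$.
Transmitter $k$ stores $b_n+\alpha_{kn}a_n$ for $n=2,3$, and sends
\begin{equation*}
x_k=\sum_{n=2}^3g_{kn}(b_n+\alpha_{kn}a_n)
   =g_{k1}(a_2+a_3)+\sum_{n=2}^3g_{kn}(b_n-\rho_{3n}a_n).
\end{equation*}
Therefore $y_1=a_2+a_3$, and $y_n=b_n-\rho_{3n}a_n$ for $n=2,3$. Since
$\rho_{3n}\notin\Omega$, the signal $y_n$ determines $(a_n,b_n)$. The ranks are
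$(1,2,2)$, so the parameters are $(4,2,5)$, and Lemma~\ref{lem:design} gives
$\DoFw(1/2)\ge12/5$. \hfill\IEEEQED

\section{Proof of the Converse}
\label{sec:conv}

\subsection{Preliminaries}

Fix $\bH$ as in Theorem~\ref{thm:conv}, a power $P\ge1$, and a sequence of codes
with vanishing error probability. Write $a\lesssim b$ if $a\le b+\kappa T+o(F)$,
where $\kappa$ depends only on $(\bH,K,N)$. Put
\begin{equation*}
E\triangleq T\log P-F .
\end{equation*}
To prove a lower bound $\beta$ on the reciprocal degrees of freedom, it suffices to
show that
\begin{equation}
\label{eq:goal}
(K\beta-1)F\lesssim E .
\end{equation}
Indeed, for $\beta>0$ this limits the rate to $(\log P+\kappa)/\beta$.

For $v\in\C^T$, let $\langle v\rangle$ be its entrywise rounding to the nearest
Gaussian integer. The following standard facts are proved in
Appendix~\ref{app:round}.

\begin{lemma}
\label{lem:round}
(a) Let $v=\sum_{i=1}^r\gamma_iv_i+\theta$, where $r$ and the $\gamma_i$ depend
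only on $\bH$, and $\theta$ is a function of a random variable $\Theta$. Then
$H(\langle v\rangle\mid\langle v_1\rangle,\dots,\langle v_r\rangle,\Theta)
\lesssim0$.

(b) For every demand and every $j$, we have
$H(W_{d_j}\mid\langle S_j\rangle)\lesssim0$ and
$H(\langle S_j\rangle\mid W_{d_j})\lesssim E$. In particular, $0\lesssim E$.
\end{lemma}

We also use Han's inequality~\cite{han}. For discrete random variables
$A_1,\dots,A_n$, and under any conditioning, it states that the average of
$H(A_{\mc S})/s$ over the sets $\mc S\subset[n]$ of size $s$ is nonincreasing in
$s$.

\subsection{Integer $\ell$}

We follow the cut of~\cite{sts}. Let $e\triangleq K-\ell$. Suppose receiver
$j\le\ell$ requests file $j$, and the other receivers request the files in a set
$\mc S\subset[N]\setminus[\ell]$ of size $e$. The leading $\ell\times\ell$ minor
of $\bH$ is nonzero, so every $S_j$ is a linear combination of
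$S_1,\dots,S_\ell$ and $X_{\ell+1},\dots,X_K$. By Lemma~\ref{lem:round},
\begin{equation}
\label{eq:cut}
H(W_{\mc S}\mid V_{\ell+1},\dots,V_K,W_1,\dots,W_\ell)
\lesssim\sum_{j\le\ell}H(\langle S_j\rangle\mid W_j)\lesssim\ell E .
\end{equation}

For a file-wise placement, the left-hand side is at least $e(1-e\mu)F$. Since
$K\beta_\ell-1=e(1-e\mu)/\ell$, this is~\eqref{eq:goal} with $\beta=\beta_\ell$.

For an arbitrary placement, the last $N-\ell$ files have entropy at least
$(N-\ell-e\mu N)F$ under the conditioning in~\eqref{eq:cut}. By Han's inequality,
some $\mc S$ carries at least the fraction $e/(N-\ell)\ge e/N$ of this entropy.
Hence $(K\beta_\ell-1-e/N)F\lesssim E$, which suffices because $e\le(K-1)^2$.

\begin{remark}[\emph{Uncoded Placement}]
\label{rem:uncoded}
Let $K=3$, and suppose each cache is a subset of the bits of the library. At least
a fraction $2-3\mu$ of the bits is then stored only once. So some transmitter,
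say the first, is the only one to hold at least $2(2-3\mu)F/3$ bits of some two
files. Now~\eqref{eq:cut} bounds the reciprocal degrees of freedom below by
$7/9-2\mu/3$; see~\cite{girgis2} for bounds of this kind. This exceeds
$\overline\tau(\mu)$ for $1/3<\mu<5/9$, so there Theorem~\ref{thm:three} requires
coded placement.
\end{remark}

\subsection{The Case $\ell=K/(K-1)$}

Draw $K-1$ copies of the library, conditionally independent given a common value
of the cache $V_K$. Each copy has the original uniform distribution. We mark copy
$i\in[K-1]$ by a superscript, and set
\begin{equation*}
\bW_n\triangleq(W_n^1,\dots,W_n^{K-1}),\qquad
\Theta\triangleq\bigl(V_k^i: i,k\in[K-1],\ i\ne k\bigr).
\end{equation*}
The copies have joint entropy $(K-1)NF-(K-2)H(V_K)$, and $\Theta$ consists of
$(K-1)(K-2)$ caches. Therefore
\begin{equation}
\label{eq:total}
H(\bW_1,\dots,\bW_N\mid\Theta)\ge\lambda NF,\qquad
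\lambda\triangleq K-1-K(K-2)\mu .
\end{equation}
For $\ell=K/(K-1)$, we have $K\beta_\ell-1=(K-2)\lambda/(K-1)$.

Run the code on every copy with the same demand $d$. Transmitter $K$ sends the
same $X_K$ in all copies. Put $\xi_i\triangleq X_i^i$ for $i<K$, and
$\xi_K\triangleq-X_K$. All other inputs are functions of $\Theta$, so
\begin{equation*}
S_j^i=h_{ji}\xi_i-h_{jK}\xi_K+(\text{a function of }\Theta).
\end{equation*}
The map $\xi\mapsto(h_{ji}\xi_i-h_{jK}\xi_K)_{i<K}$ from $\C^K$ to $\C^{K-1}$ is
onto, and its kernel is spanned by row $j$ of $\bU$. Since $\bU$ is invertible, we
can define $A_1,\dots,A_K\in\C^T$ by $\xi_k=\sum_nA_n/h_{nk}$. Given $\Theta$, the
tuple $(S_j^i)_{i<K}$ is then an invertible affine function of $(A_n)_{n\ne j}$.
In other words, each receiver observes all but one of the $A_n$.

For $\mc S\subset[N]$, let $H_{\mc S}$ denote entropy conditioned on
$(\Theta,\bW_{\mc S})$. We obtain
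\begin{align}
(K-1)H_{\mc S}(\bW_{d_1},\dots,\bW_{d_K})
&\overset{(a)}{\lesssim}(K-1)H_{\mc S}(\langle A_1\rangle,\dots,\langle A_K\rangle)
\notag\\
&\overset{(b)}{\le}\sum_{j=1}^KH_{\mc S}\bigl((\langle A_n\rangle)_{n\ne j}\bigr)
\notag\\
&\overset{(c)}{\lesssim}\sum_{j=1}^KH_{\mc S}\bigl((\langle S_j^i\rangle)_{i<K}\bigr)
\notag\\
&\overset{(d)}{\lesssim}\sum_{j=1}^KH_{\mc S}(\bW_{d_j})+K(K-1)E .
\label{eq:key}
\end{align}
Step $(a)$ uses Lemma~\ref{lem:round}(a) and decodability in each copy, and $(b)$
is Han's inequality. Step $(c)$ is Lemma~\ref{lem:round}(a), and $(d)$ applies
$H(\langle S_j^i\rangle\mid W_{d_j}^i)\lesssim E$ to each copy.

For a file-wise placement, the construction of the copies factors over the files.
The $\bW_n$ are then independent given $\Theta$, and the count leading
to~\eqref{eq:total} gives $H(\bW_n\mid\Theta)\ge\lambda F$ for each $n$. With
$\mc S=\emptyset$ and distinct demands, \eqref{eq:key} yields
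$(K-2)\lambda F\lesssim(K-1)E$. This is~\eqref{eq:goal} with $\beta=\beta_\ell$.

For an arbitrary placement, let $\eta_s$ be the average of $H_{\mc S}(\bW_n)$ over
all $|\mc S|=s-1$ and $n\notin\mc S$. Then
$(K-1)F\ge\eta_1\ge\dots\ge\eta_N\ge0$, and $\sum_s\eta_s\ge\lambda NF$ by the
chain rule and~\eqref{eq:total}. Average~\eqref{eq:key} over all $|\mc S|=s-1$ and
all demands for $K$ distinct files outside $\mc S$. The left-hand side becomes
$(K-1)(\eta_s+\dots+\eta_{s+K-1})$, so
\begin{equation*}
(K-1)\eta_{s+K-1}\lesssim\eta_s+(K-1)E,\qquad 1\le s\le N-K+1 .
\end{equation*}
Sum over $s$, and use $\eta_1+\dots+\eta_{K-1}\le(K-1)^2F$ and $0\lesssim E$. This
gives
\begin{equation*}
(K-2)\lambda NF\le(K-2)\sum_{s=1}^N\eta_s\lesssim(K-1)^3F+N(K-1)E ,
\end{equation*}
which is~\eqref{eq:goal} with $\beta=\beta_\ell-(K-1)^2/(KN)$.
Theorem~\ref{thm:conv} follows. \hfill\IEEEQED

\section{Conclusions and Discussion}

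Parity symbols in the caches attain the cut-set bound on an interval of small
cache sizes, for every $K\ge3$. The cut-set bound is not tight throughout, since it
also holds at $\ell=K/(K-1)$. For three users, with file-wise placement or a large
library, the tradeoff is now known except for $5/13<\mu<1/2$.

We have not determined it on that interval. Our bounds differ there by less than
$2.4\%$, and we do not claim that either is tight. For a fixed number of files, we
have also not determined the gain from coding across files. For three users,
Theorem~\ref{thm:three} shows that such coding cannot bring $1/\DoF$ more than
$4/(3N)$ below $\underline\tau$.

\appendices

\section{Proof of Lemma~\ref{lem:design}}
\label{app:design}

We use the following consequence of~\cite[Theorem~1.1]{kleinbock}.

\begin{theorem}[Kleinbock]
\label{thm:kleinbock}
Let $1,f_1,\dots,f_n$ be holomorphic on a connected open subset of a complex
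affine space and linearly independent over $\R$. At almost every point, and for
every $\zeta>(n-1)/2$, the inequality
$|q_0+\sum_{i\ge1}q_if_i|\le(\max_{i\ge1}|q_i|)^{-\zeta}$ has only finitely many
integer solutions with $(q_1,\dots,q_n)\ne0$.
\end{theorem}

Suppose $f_1,\dots,f_b\in\FF$, with $b\ge2$, are linearly independent over $\Q$.
As they have rational coefficients, they are also linearly independent over $\R$.
Apply Theorem~\ref{thm:kleinbock} to the ratios $f_i/f_1$, and note that almost
every $\bH$ annihilates no nonzero integer combination of the $f_i$. For almost
every $\bH$ and every $\varepsilon>0$, there is thus a $\gamma>0$ with
\begin{equation}
\label{eq:dioph}
\Bigl|\sum_{i=1}^bq_if_i(\bH)\Bigr|\ge\gamma\,\|q\|_\infty^{-(b/2-1+\varepsilon)}
\qquad\text{for all }q\in\Z^b\setminus\{0\}.
\end{equation}

\emph{Step 1: Rotating the roles.}
Let a file consist of $K$ parts, the $n$th in $\Omega^{m_n}$. Transmitter $k$
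applies $C_{kn}$ to part $n$ of every file. Take the direct sum of $K$ copies of
$\mc V$, indexed by $s$ modulo $K$. On copy $s$, let $h_{jk}$ act as $h_{j+s,k}$
acts on $\mc V$. In that copy, receiver $j$ plays role $j+s$ of the design and is
sent part $j+s$ of its file.

Every file is now a vector in $\Omega^m$, of which each transmitter stores $c$
linear forms that do not depend on the demand. As a function of the $K$ requested
vectors, $y_j$ has rank at most $t$ and determines the $j$th of them. This holds
for all values of these vectors, so repeated demands are covered.

\emph{Step 2: Passing from $\Omega$ to $\Q$.}
Let $r$ be the number of indeterminates $\alpha$. After clearing denominators,
$y_j$ is an injective linear function of at most $t$ linear forms with coefficients
in $\Z[\alpha]$. Let $D$ bound the degrees of these coefficients and of the entries
of the $C_{kn}$. Restrict every symbol to the polynomials in $\Q[\alpha]$ of degree
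less than $L$ in each variable, and identify polynomials with their coefficient
vectors. Put
\begin{equation*}
m'\triangleq mL^r,\qquad c'\triangleq c(L+D)^r,\qquad t'\triangleq t(L+D)^r .
\end{equation*}
A file is now a vector in $\Q^{m'}$, and each transmitter stores $c'$ linear forms
in it with integer coefficients. The signal $x_k$ is a $\Q$-linear function of the
stored forms, and $y_j$ has $\Q$-rank at most $t'$.

\emph{Step 3: Passing to scalar signals.}
The values of the $x_k$ span a finite-dimensional $\FF$-vector space, which we
identify with $\FF^e$. The coordinates of all values of all $y_j$ lie in a
finite-dimensional $\Q$-subspace $\mc R\subset\FF$. For large $J$, the sum
$\sum_{i=1}^eh_{11}^{iJ}\mc R$ is direct, as one sees by clearing denominators and
comparing degrees in $h_{11}$. The map
$\pi(v)\triangleq\sum_ih_{11}^{iJ}v_i$ is therefore injective on the range of each
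$y_j$. It is also $\FF$-linear, so replacing $x_k$ by $\pi(x_k)$ replaces $y_j$ by
$\pi(y_j)$. We may thus assume that $x_k,y_j\in\FF$.

\emph{Step 4: Modulation.}
On integer inputs, $y_j$ takes values in a finitely generated subgroup of $\FF$ of
rank at most $t'$. Hence $y_j=\sum_{i=1}^{t'}q_{ji}f_{ji}$, where
$f_{j1},\dots,f_{jt'}\in\FF$ are linearly independent over $\Q$ and the $q_{ji}$
are integer linear forms in the inputs, possibly zero.

Fix $0<\varepsilon<1/2$ and put
$Q\triangleq\lfloor P^{1/(t'+4\varepsilon)}\rfloor$. In one channel use, let each
requested file contribute a letter of
$\mc A\triangleq\{0,\dots,Q-1\}^{m'}$. Transmitter $k$ evaluates $x_k$ at the
actual $\bH$ and scales it by $\gamma_1\sqrt P/Q$. A small enough constant
$\gamma_1>0$, common to all transmitters and independent of $P$, meets the power
constraint. If two inputs differ in the letter wanted by receiver $j$, their vectors
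$(q_{ji})_i$ differ, by $O(Q)$ in each entry. By~\eqref{eq:dioph}, the noiseless
outputs are then at distance at least
\begin{equation*}
\gamma_2\sqrt P\,Q^{-t'/2-\varepsilon}\ge\gamma_2P^{\varepsilon/(t'+4\varepsilon)},
\end{equation*}
with $\gamma_2>0$ independent of $P$. For large $P$, the noise reaches half this
distance with probability less than $\varepsilon/2$. Otherwise nearest-point
decoding returns the correct letter.

\emph{Step 5: Outer code and placement.}
A Hamming ball of radius $2\varepsilon T$ in $\mc A^T$ has at most
$2^T|\mc A|^{2\varepsilon T}$ elements. A greedy choice therefore gives a code with
$2^F$ words and minimum distance greater than $2\varepsilon T$, for
\begin{equation*}
T=\Bigl\lceil\frac{F}{(1-2\varepsilon)m'\log Q-1}\Bigr\rceil .
\end{equation*}
In the placement phase, encode each file with this code, and let each transmitter
store its $c'$ integer forms of every letter. This placement is file-wise, does not
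involve $\bH$ or $d$, and uses $Tc'(\log Q+O(1))$ bits per file. In the delivery
phase, apply Step~4 letter by letter. By the law of large numbers, fewer than
$\varepsilon T$ letters are wrong with probability tending to one, whatever the files
and demands. The outer code corrects these errors.

Letting $F\to\infty$ and then $P\to\infty$, we obtain for almost all $\bH$
\begin{equation*}
\DoFw(\mu)\ge\frac{K(1-2\varepsilon)m'}{t'+4\varepsilon}
\qquad\text{whenever }\ \mu>\frac{c'}{(1-2\varepsilon)m'} .
\end{equation*}
Now let $L\to\infty$ and $\varepsilon\to0$ along a sequence. This gives
$\DoFw(\mu)\ge Km/t$ for all $\mu>c/m$. Finally, $1/\DoFw$ is finite and convex on
$[1/K,\infty)$, so it is continuous at $c/m>1/K$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:round}}
\label{app:round}

(a) Each entry of $\langle v\rangle$ is within $1+\sum_i|\gamma_i|$ of the
corresponding entry of $\sum_i\gamma_i\langle v_i\rangle+\theta$. Given the
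conditioning, it takes a bounded number of values.

(b) Each entry of $S_j-\langle S_j\rangle$ has squared magnitude at most $1/2$.
Writing $h(\cdot)$ for differential entropy,
\begin{equation*}
I(W_{d_j};Y_j\mid\langle S_j\rangle)\le h(Y_j-\langle S_j\rangle)-h(Z_j)
\le T\log(3/2).
\end{equation*}
Together with Fano's inequality $H(W_{d_j}\mid Y_j)=o(F)$, this gives
$H(W_{d_j}\mid\langle S_j\rangle)\lesssim0$.

By the power constraint, $\langle S_j\rangle$ is an integer point in a ball of radius
$O(\sqrt{TP})$ in $\R^{2T}$. Comparing volumes gives
$H(\langle S_j\rangle)\lesssim T\log P$. Hence
\begin{equation*}
H(\langle S_j\rangle\mid W_{d_j})
=H(\langle S_j\rangle)-F+H(W_{d_j}\mid\langle S_j\rangle)\lesssim E ,
\end{equation*}
which completes the proof. \hfill\IEEEQED

\end{document}
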